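\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{GSW}{Glimm's Stone-Weierstrass theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{CProb}{The classification problem}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\dist}{dist}

\title[Geometric structure spaces of $C^*$-algebras]{Geometric structure spaces, the Naimark problem and nonlinear classification of $C^*$-algebras}
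\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tanaka showed that a non-separable elementary $C^*$-algebra can be recognized from its geometric structure space, by a condition that quantifies over all $C^*$-algebras. We replace this condition with an intrinsic one: a $C^*$-algebra is elementary if and only if its spectrum is a singleton and some maximal proper closed subset of its geometric structure space is not irreducible. We then prove that every $\sigma$-unital $C^*$-algebra is determined by its geometric structure space up to Jordan $*$-isomorphism. This fails for certain CCR algebras of density $\aleph_1$. Finally, Birkhoff-James orthogonality is shown to determine an arbitrary $C^*$-algebra up to Jordan $*$-isomorphism. These results answer both classification problems posed by Tanaka.
\end{abstract}
\maketitle

\section{Introduction}

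A $C^*$-algebra is called \emph{elementary} if it is $*$-isomorphic to the algebra $K(\HH)$ of compact operators on a Hilbert space $\HH$. The spectrum of such an algebra has one point, and the Naimark problem concerns the converse. Rosenberg~\cite{Ros53} proved the converse for separable algebras. Counterexamples under additional set-theoretic axioms were found by Akemann and Weaver~\cite{AW04} and by Calder\'on and Farah~\cite{CF23}, and the recent preprints \cite{Tan26,OAI26} give unital counterexamples in ZFC. An invariant that detects elementary $C^*$-algebras must therefore be finer than the spectrum.

One such invariant is the geometric structure space $\s(\A)$, a closure space introduced in \cite{Tan22} that depends only on the Banach space $\A$. Tanaka~\cite{Tan25} recovered the spectrum $\hat\A$ from $\s(\A)$ as a set of equivalence classes. His main result \cite[Theorem 7.7]{Tan25} says that a non-separable $C^*$-algebra $\A$ is elementary exactly when $\hat\A$ is a singleton and $\s(\A)$ satisfies a further condition. That condition involves mappings into $\s(\A)$ from classes in the geometric structure spaces of all other $C^*$-algebras; see Remark~\ref{compare}. He also asked whether every $C^*$-algebra can be recognized from such geometric data \cite[Problems 8.5 and 8.21]{Tan25}.

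\begin{CProb}
Must two $C^*$-algebras $\A$ and $\B$ be Jordan $*$-isomorphic under each of the following assumptions?
\begin{itemize}
\item[(a)] $\s(\A)$ and $\s(\B)$ are homeomorphic.
\item[(b)] Some bijection from $\A$ onto $\B$ preserves Birkhoff-James orthogonality in both directions.
\item[(c)] The di-orthographs of $\A$ and $\B$ are isomorphic.
\end{itemize}
\end{CProb}

The answer is known to be affirmative for abelian $C^*$-algebras, for $C^*$-algebras of compact operators and for type I factors; see \cite{Tan22} and \cite[Section 8]{Tan25}. In finite dimensions, Kuzma and Singla~\cite{KSi24} studied classification by Birkhoff-James orthogonality, and Kuzma and Stefanovi\'c~\cite{KSt25} described the bijections in (b). Preservers of strong Birkhoff-James orthogonality, a different relation whose definition uses the product, are treated in \cite{KST25}.

The purpose of this paper is to sharpen Tanaka's characterization and to settle the classification problem. In Section~\ref{Sect:NP}, we show that rank-one operators correspond to the maximal proper closed sets that are not irreducible. This gives Theorem~\ref{elementary}, an intrinsic characterization of elementary $C^*$-algebras of any density. Our main result is Theorem~\ref{main}, which answers (a) affirmatively as soon as one of the two algebras is $\sigma$-unital. It applies to all unital and all separable $C^*$-algebras, and in particular to all von Neumann algebras and to the algebras of \cite{Tan26,OAI26}. Example~\ref{example} shows that the answer to (a) is negative in general. Theorem~\ref{BJ} answers (b) and (c) affirmatively with no restriction on the algebras.

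The classification starts from \cite[Theorem 6.18]{Tan25}, which describes a homeomorphism in one irreducible representation at a time. We complete that description in Section~\ref{Sect:Loc}. The resulting semilinear mappings are defined only up to scalars, need not be uniformly bounded, and may be discontinuous. Section~\ref{Sect:Ult} is the core of the paper. It shows that these defects disappear along convergent free ultrafilters on the spectrum. In Section~\ref{Sect:Cls}, we remove the scalars by a polar decomposition that builds on arguments of Gardner~\cite{Gar65} and Brown~\cite{Bro15}, and glue the pieces by Glimm's Stone-Weierstrass theorem. Section~\ref{Sect:BJ} treats Birkhoff-James orthogonality.

The role of $\sigma$-unitality has a linear precedent. Brown~\cite[Corollary 4.7]{Bro15} proved that a $C^*$-algebra which is linearly order isomorphic to a $\sigma$-unital one is Jordan isomorphic to it. On the other hand, completely order isomorphic $C^*$-algebras need not be isomorphic, by Choi and Christensen~\cite{CC83} and \cite[Example 6.2]{Bro15}. Our example is an explicit instance of this known phenomenon.

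\section{Preliminaries}\label{Sect:Pre}

\subsection{$C^*$-algebras}

All $C^*$-algebras to be classified are complex and nonzero. Our reference for the general theory is \cite{Dix77}. We write $[M]$ for the closed linear span of a set $M$. A $C^*$-algebra $\A$ is \emph{$\sigma$-unital} if it has a \emph{strictly positive} element, that is, an $h\geq0$ on which no state vanishes. The latter condition is equivalent to $[h\A]=\A$. A \emph{Jordan $*$-isomorphism} is a linear bijection preserving adjoints and squares. It is isometric and preserves the product $aba$.

For each $t\in\hat\A$, fix a representative $\pi_t:\A\to B(\HH_t)$, and write $a(t)=\pi_t(a)$ and $\A(t)=\pi_t(\A)$. We use the Kadison transitivity theorem and the Kaplansky density theorem freely. In particular, if $x$ and $y$ are unit vectors, then $a\mapsto\langle a(t)x,y\rangle$ has norm one and attains its norm. If $\varphi_1,\ldots,\varphi_n$ are such functionals belonging to distinct points of $\hat\A$, then
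\begin{equation}\label{ell1}
\Big\|\sum_k c_k\varphi_k\Big\|=\sum_k|c_k|\qquad(c_k\in\CC).
\end{equation}
We also need the following result; see \cite{Gli60} and \cite[Chapter 11]{Dix77}.

\begin{GSW}
Let $\B$ be a $C^*$-subalgebra of a $C^*$-algebra $\D$. If $\B$ separates the points of the weak$^*$ closure of the set consisting of $0$ and the pure states of $\D$, then $\B=\D$.
\end{GSW}

\subsection{Geometric structure spaces}

The geometric structure space of $\A$ is
\[
\s(\A)=\{\ker\rho:\rho\in\ext(B_{\A^*})\},
\]
and its \emph{closed sets} are the sets $\{I\in\s(\A):M\subset I\}$ with $M\subset\A$; see \cite[Sections 4 and 5]{Tan25}. A subset of $\s(\A)$ is regarded as a closure space whose closed sets are the traces of these. A \emph{homeomorphism} is a bijection preserving closed sets in both directions. In any of these spaces, write $I\rightleftarrows I'$ if $I=I'$ or $\{I,I'\}$ is not closed. The classes of the equivalence relation on $\s(\A)$ generated by $\rightleftarrows$ will simply be called \emph{classes}. For $t\in\hat\A$ and nonzero $x,y\in\HH_t$, put
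\[
I_t(x,y)=\{a\in\A:\langle a(t)x,y\rangle=0\},\qquad C_t=\{I_t(x,y):x,y\neq0\}.
\]
The next theorem collects \cite[Corollary 4.17, Theorems 5.8, 5.11 and 6.18, and Lemmas 5.10 and 6.10]{Tan25}.

\begin{theorem}[Tanaka]\label{Tanaka}
Let $\A$ and $\B$ be $C^*$-algebras.
\begin{itemize}
\item[{\rm(i)}] The mapping $t\mapsto C_t$ is a bijection from $\hat\A$ onto the set of classes of $\s(\A)$. A homeomorphism $\s(\A)\to\s(\B)$ maps classes onto classes, and the induced bijection $\hat\A\to\hat\B$ is a homeomorphism.
\item[{\rm(ii)}] The mapping $(\CC x,\CC y)\mapsto I_t(x,y)$ is injective. In $C_t$, we have $I_t(x,y)\rightleftarrows I_t(x',y')$ if and only if $\CC x=\CC x'$ or $\CC y=\CC y'$.
\item[{\rm(iii)}] Let $t\in\hat\A$ and $s\in\hat\B$, and let $\Phi:C_t\to C_s$ be a homeomorphism. Then $\dim\HH_t=\dim\HH_s$. If this dimension is at least $3$, there are semilinear bijections $U,V:\HH_t\to\HH_s$ such that $\Phi$ is either $I_t(x,y)\mapsto I_s(Ux,Vy)$ or $I_t(x,y)\mapsto I_s(Vy,Ux)$. If it is infinite, then $U$ and $V$ can be taken bounded, both linear or both conjugate-linear, and such that $V^*\B(s)U=\A(t)$.
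\end{itemize}
\end{theorem}

\subsection{Ultrafilters on spectra}

Let $\omega$ be an ultrafilter on the set $\hat\A$. Denote its set of limits by $L(\omega)$, and let $N_\omega$ be the closed ideal $\{a\in\A:\lim_\omega\|a(t)\|=0\}$. We recall the standard fact that
\begin{equation}\label{hull}
L(\omega)=\{s\in\hat\A:N_\omega\subset\ker\pi_s\},\qquad N_\omega=\bigcap_{s\in L(\omega)}\ker\pi_s .
\end{equation}
Indeed, $s\in L(\omega)$ gives $\|a(s)\|\leq\lim_\omega\|a(t)\|$ by lower semicontinuity. If $s\notin L(\omega)$, then $s$ has an open neighborhood $O\notin\omega$. Some $a\in\A$ vanishes off $O$ but not at $s$, and then $a\in N_\omega\setminus\ker\pi_s$. This proves the first identity, which implies the second.

\section{Hyperplanes and the Naimark problem}\label{Sect:NP}

In this section, we find an intrinsic property that separates elementary $C^*$-algebras from the counterexamples to the Naimark problem.

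\begin{definition}
A \emph{hyperplane} of a closure space is a maximal proper closed subset. A closed set is \emph{irreducible} if it is nonempty and is not the union of two strictly smaller closed sets. A closure space has \emph{property $P$} if one of its hyperplanes is not irreducible.
\end{definition}

We begin with a familiar piece of linear algebra.

\begin{lemma}\label{prop}
Let $\alpha,\beta:X\to Y$ be additive mappings between complex vector spaces. Suppose that $\alpha(X)$ contains two linearly independent vectors, and that $\beta(x)\in\CC\alpha(x)$ whenever $\alpha(x)\neq0$. Then $\beta=\gamma\alpha$ for some $\gamma\in\CC$.
\end{lemma}
\begin{proof}
Write $\beta(x)=\gamma(x)\alpha(x)$ for $x\notin\ker\alpha$. If $\alpha(x)$ and $\alpha(x')$ are independent, then $\gamma(x)=\gamma(x+x')=\gamma(x')$. If they are dependent, compare both with a third value of $\alpha$ independent of them. Thus $\gamma$ is constant. Finally, $X\setminus\ker\alpha$ generates $X$ as a group.
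\end{proof}

For $a\in\A(t)$, let $Z_t(a)=\{I_t(x,y):\langle ax,y\rangle=0\}$. The closed subsets of $C_t$ are the intersections of such sets. As in \cite[Lemma 6.6]{Tan25}, we have
\begin{equation}\label{zero}
Z_t(a)\subset Z_t(b)\quad\Longleftrightarrow\quad b\in\CC a .
\end{equation}
Indeed, the inclusion means that $bx\in\CC ax$ for all $x$. The conclusion is then immediate if $a$ has rank at most one, and follows from Lemma~\ref{prop} otherwise.

\begin{lemma}\label{hyper}
The hyperplanes of $C_t$ are the sets $Z_t(a)$ with $0\neq a\in\A(t)$. Such a set is irreducible if and only if $a$ has rank at least two. Consequently, $C_t$ has property $P$ if and only if $K(\HH_t)\subset\A(t)$.
\end{lemma}
\begin{proof}
The first statement follows from \eqref{zero}.

Let $a$ have rank at least two. Then $Z_t(a)\neq\emptyset$. If it is not irreducible, then $Z_t(a)\subset Z_t(b_1)\cup Z_t(b_2)$ for some $b_1,b_2\in\A(t)\setminus\CC a$. For each $x$, the subspace $\{ax\}^\perp$ lies in $\{b_1x\}^\perp\cup\{b_2x\}^\perp$, and hence in one of these two subspaces. Thus, at each $x$, one of the mappings $q_k(x)=ax\wedge b_kx$ vanishes. One of them vanishes identically. For if $q_1(x_1)\neq0$ and $q_2(x_2)\neq0$, then both restrict to nonzero polynomials on a complex affine line containing $x_1$ and $x_2$, and have only finitely many zeros there. Lemma~\ref{prop} now gives $b_k\in\CC a$ for some $k$, a contradiction.

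Let $a=\langle\cdot,e\rangle f$ have rank one. Then the irreducible algebra $\A(t)$ contains $K(\HH_t)$. If $\dim\HH_t=1$, then $Z_t(a)=\emptyset$. Otherwise, $Z_t(a)$ is the union of the strictly smaller sets $\{I_t(x,y):x\perp e\}$ and $\{I_t(x,y):y\perp f\}$. Each is an intersection of sets $Z_t(b)$ with $b$ of rank one, and so is closed.
\end{proof}

\begin{theorem}\label{elementary}
For a $C^*$-algebra $\A$, the following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\A$ is elementary.
\item[{\rm(ii)}] $\hat\A$ is a singleton and $\s(\A)$ has property $P$.
\item[{\rm(iii)}] $\Prim(\A)$ is a singleton and some class of $\s(\A)$ has property $P$.
\end{itemize}
\end{theorem}
\begin{proof}
If $\hat\A=\{t\}$, then $\s(\A)=C_t$. Hence (i) implies (ii) by Lemma~\ref{hyper}, and (ii) implies (iii). Under (iii), the algebra $\A$ is simple, and $K(\HH_t)$ is an ideal of $\A(t)\cong\A$ for some $t$. Therefore $\A\cong K(\HH_t)$.
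\end{proof}

Property $P$ alone does not force $\hat\A$ to be a singleton, since $\s(\CC^3)$ is a discrete space with three points.

\begin{remark}\label{compare}
In \cite[Theorem 7.7]{Tan25}, the spectrum is assumed to be a singleton, and some class $C_t$ is assumed to satisfy the following condition: whenever $C$ is a class belonging to any $C^*$-algebra, and $f:C\to C_t$ and $g:C\to C$ are continuous finite-homeomorphisms, $f\circ g\circ f^{-1}$ is a homeomorphism. Each half of (iii) is strictly weaker than the corresponding assumption. For the first half, consider the CAR algebra $\D$. For the second, the proof in \cite{Tan25} shows that the above condition makes $\A(t)$ an ideal of $B(\HH_t)$, so $C_t$ has property $P$. On the other hand, if $\D$ acts unitally on $\ell_2$, then $\D+K(\ell_2)$ has a class with property $P$. All its irreducible images are unital, separable and infinite-dimensional, so none is an ideal of the corresponding $B(\HH_t)$.
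\end{remark}

The characterizations of type I and CCR algebras in \cite[Theorem 7.9]{Tan25} also take an intrinsic form.

\begin{corollary}
A $C^*$-algebra $\A$ is of type I if and only if every class of $\s(\A)$ has property $P$. It is CCR if and only if every class is closed and has property $P$.
\end{corollary}
\begin{proof}
By the Glimm-Sakai theorem, $\A$ is of type I exactly when $K(\HH_t)\subset\A(t)$ for all $t$. The closure of $C_t$ is the union of the classes $C_s$ with $\ker\pi_t\subset\ker\pi_s$, so $C_t$ is closed exactly when $\A(t)$ has a singleton spectrum. Now apply Lemma~\ref{hyper}.
\end{proof}

\section{Local forms of homeomorphisms}\label{Sect:Loc}

Throughout this section and the next, $\A$ and $\B$ are arbitrary $C^*$-algebras and $\Phi:\s(\A)\to\s(\B)$ is a homeomorphism. By Theorem~\ref{Tanaka}, we may identify $\hat\A$ and $\hat\B$ with one topological space $T$, and assume that $\A(t)$ and $\B(t)$ act on the same space $\HH_t$. The symbols $I'_t$, $C'_t$ and $Z'_t$ refer to $\B$, so that $\Phi(C_t)=C'_t$.

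Fix an orthonormal basis of each $\HH_t$. Let $a^\top$ denote the transpose of $a$. For a field automorphism $\sigma$ of $\CC$, let $a^\sigma$ be obtained by applying $\sigma$ to each entry of $a$.

\begin{proposition}\label{local}
For each $t\in T$, there are invertible operators $R_t,S_t\in B(\HH_t)$ of norm one, a field automorphism $\sigma_t$ of $\CC$, continuous if $\dim\HH_t$ is infinite, and a mapping $j_t$ of the form $a\mapsto a^{\sigma_t}$ or $a\mapsto(a^{\sigma_t})^\top$, such that
\[
\psi_t(a)=R_tj_t(a)S_t
\]
defines a bijection $\psi_t:\A(t)\to\B(t)$ with $\Phi(Z_t(a))=Z'_t(\psi_t(a))$ for all $a\in\A(t)$.
\end{proposition}
\begin{proof}
If $\dim\HH_t=1$, we take $R_t=S_t=1$ and $j_t=\mathrm{id}$. If $\dim\HH_t$ is infinite, we take a positive multiple of $a\mapsto(V^*)^{-1}aU^{-1}$ or of $a\mapsto((V^*)^{-1}aU^{-1})^*$, according to the two cases in Theorem~\ref{Tanaka} (iii).

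Let $\HH_t=\CC^n$ with $n\geq2$, and let $\PP$ be its projective space. Label $I_t(x,\overline y)$ and $I'_t(x,\overline y)$ by $(\CC x,\CC y)\in\PP\times\PP$, so that $Z_t(a)$ has the equation $y^\top ax=0$. The mappings
\[
(x,y)\mapsto(y,x),\qquad(x,y)\mapsto(x^\sigma,y^\sigma),\qquad(x,y)\mapsto(G_1x,G_2y),
\]
with $G_1$ and $G_2$ invertible, induce homeomorphisms. They act on hyperplanes by sending $a$ to $a^\top$, $a^\sigma$ and $(G_2^\top)^{-1}aG_1^{-1}$, respectively. It suffices to show that $\Phi|C_t$ lies in the group they generate, so we may compose it with any of them.

By Theorem~\ref{Tanaka} (ii), the maximal sets of pairwise $\rightleftarrows$-related points are the rows and columns of $\PP\times\PP$. Two distinct such sets are disjoint exactly when they are of the same kind. Hence we may assume that $\Phi|C_t=f\times g$ for bijections $f,g$ of $\PP$.

We claim that $f$ is induced by a semilinear bijection. For $n\geq3$, this is Theorem~\ref{Tanaka} (iii). For $n=2$, identify $\PP$ with $\CC\cup\{\infty\}$. The hyperplanes that are graphs of bijections are precisely the graphs of the elements of the M\"obius group $\mathcal G$. Thus $g\mathcal Gf^{-1}=\mathcal G$, whence $gf^{-1}\in\mathcal G$ and $f\mathcal Gf^{-1}=\mathcal G$. We may assume that $f$ fixes $0$, $1$ and $\infty$. Translations and dilations are characterized in $\mathcal G$ by their fixed points, so conjugation by $f$ preserves both families. This gives $f(z+w)=f(z)+f(w)$ and $f(zw)=f(z)f(w)$, and proves the claim.

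We may therefore assume that $f=\mathrm{id}$. By Lemma~\ref{hyper}, $\Phi(Z_t(1))=Z'_t(b)$ for some $b$. If $g(\CC y)=\CC z$, then $y^\top x=0$ is equivalent to $z^\top bx=0$, so $\CC b^\top z=\CC y$. Hence $b$ is invertible and $g$ is induced by $(b^\top)^{-1}$.
\end{proof}

We fix these data. Call $t$ \emph{tame} if $\sigma_t$ is continuous, and \emph{wild} otherwise. At a wild point, $2\leq\dim\HH_t<\infty$. At a tame point, $j_t$ is one of the four isometries
\[
a\mapsto a,\qquad a\mapsto a^\top,\qquad a\mapsto a^*,\qquad a\mapsto(a^*)^\top,
\]
which we call the \emph{type} of $t$. Kaplansky's theorem then gives
\[
\|\psi_t\|=1,\qquad\kappa_t:=\|\psi_t^{-1}\|=\|R_t^{-1}\|\,\|S_t^{-1}\|.
\]
Moreover, for tame $t$ and unit vectors $\xi,\eta\in\HH_t$, there is a functional $\varphi(a)=\langle a(t)x,y\rangle$, with unit vectors $x$ and $y$, such that
\begin{equation}\label{pull}
|\langle\psi_t(a(t))\xi,\eta\rangle|=\|S_t\xi\|\,\|R_t^*\eta\|\,|\varphi(a)|\qquad(a\in\A).
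\end{equation}
It satisfies $\Phi(\ker\varphi)=I'_t(\xi,\eta)$. Up to normalizing scalars, the mappings $\psi_t^{-1}$ play the role of $\psi_t$ for $\Phi^{-1}$.

The next lemma links different points of $T$.

\begin{lemma}\label{companion}
Let $I\in\s(\A)$ and $a\in\A\setminus I$. Then there is a $b\in\B\setminus\Phi(I)$ such that $b\in\Phi(I_1)$ whenever $a\in I_1\in\s(\A)$. Any such $b$ satisfies $b(t)\in\CC\psi_t(a(t))$ for all $t\in T$.
\end{lemma}
\begin{proof}
The set $\{\Phi(I_1):a\in I_1\}$ is closed and does not contain $\Phi(I)$, which gives $b$. For each $t$, we have $Z'_t(\psi_t(a(t)))\subset Z'_t(b(t))$, so \eqref{zero} applies.
\end{proof}

\section{Homeomorphisms along ultrafilters}\label{Sect:Ult}

Let $\M$ be the $C^*$-algebra of bounded families $(x(t))_{t\in T}$ with $x(t)\in B(\HH_t)$. It contains $\A$ and $\B$, as well as $R=(R_t)$ and $S=(S_t)$. For an ultrafilter $\omega$ on $T$, let $x\mapsto x(\omega)$ be the quotient mapping of $\M$ by the ideal $\{x:\lim_\omega\|x(t)\|=0\}$. We write $M(\omega)$ for the image of a set $M\subset\M$.

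We say that $I\in\s(\A)$ \emph{lies over} $\omega$ if $I\in C_s$ for some $s\in L(\omega)$. By \eqref{hull}, such an $I$ contains $N_\omega$. Hence $I(\omega)$ has codimension one in $\A(\omega)$, and $a\in I$ if and only if $a(\omega)\in I(\omega)$. The same holds for $\Phi(I)$ in $\B$. Also, $a(\omega)\neq0$ if and only if $a\notin I$ for some $I$ lying over $\omega$.

For $a\in\A$, define $d_a\in\M$ by $d_a(t)=\psi_t(a(t))/\|\psi_t(a(t))\|$ if $a(t)\neq0$, and $d_a(t)=0$ otherwise.

\begin{lemma}\label{direction}
Let $a\in\A$ and $a(\omega)\neq0$. Then $d_a(\omega)$ is a norm-one element of $\B(\omega)$. If $I$ lies over $\omega$, then $a\in I$ if and only if $d_a(\omega)\in\Phi(I)(\omega)$.
\end{lemma}
\begin{proof}
Take any $I$ lying over $\omega$ with $a\notin I$, and let $b$ be as in Lemma~\ref{companion}. Then $b(t)=c(t)d_a(t)$ with $|c(t)|\leq\|b\|$, so $b(\omega)=c\,d_a(\omega)$ for $c=\lim_\omega c(t)$. Since $b\notin\Phi(I)$, we get $c\neq0$ and $d_a(\omega)\in\B(\omega)\setminus\Phi(I)(\omega)$. By the choice of $b$, we also have $d_a(\omega)\in\Phi(I_1)(\omega)$ whenever $a\in I_1$.
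\end{proof}

We first use this lemma to control the wild points.

\begin{lemma}\label{wild}
Let $a\in\A$ and $\varepsilon>0$. Then only finitely many wild points $t$ satisfy $\|a(t)\|\geq\varepsilon$.
\end{lemma}
\begin{proof}
The graph of a discontinuous automorphism $\sigma$ is dense in $\CC^2$. Indeed, its closure is a real subspace that is not a graph, so it contains $(0,w)$ for some $w\neq0$. Multiplying by the elements $(z,\sigma(z))$, we see that it contains $0\oplus\CC$, and hence all of $\CC^2$. Consequently, for wild $t$, the mapping $\psi_t$ sends every nonempty open subset of $B(\HH_t)$ to a dense set.

Suppose that $t_1,t_2,\ldots$ are distinct wild points with $\|a(t_n)\|\geq\varepsilon$. Let $\omega$ be a free ultrafilter containing $\{t_n:n\geq1\}$. Choose $I$ lying over $\omega$ with $\delta=\dist(a,I)>0$, and let $y\in\M$ satisfy $\|y(t)\|=1$ for all $t$. The kernels of the $\pi_{t_n}$ are distinct maximal ideals, so $\pi_{t_n}$ maps $\bigcap_{m<n}\ker\pi_{t_m}$ onto $B(\HH_{t_n})$. Hence we can choose inductively $p_n\in\bigcap_{m<n}\ker\pi_{t_m}$ such that $\|p_n\|<2^{-n}\delta$ and
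\[
\|\psi_{t_n}((a+p_1+\cdots+p_n)(t_n))-y(t_n)\|<1/n .
\]
Then $a'=a+\sum_np_n$ does not belong to $I$, and $d_{a'}(\omega)=y(\omega)$.

By Lemma~\ref{direction}, every norm-one element of $\M(\omega)$ therefore lies in $\B(\omega)\setminus\Phi(I)(\omega)$. This forces $\dim\M(\omega)=1$, which is impossible since $\dim\HH_{t_n}\geq2$.
\end{proof}

At tame points, we have the following uniform estimate.

\begin{lemma}\label{bounded}
Let $a\in\A$ and $\varepsilon>0$. Then there is a $\delta>0$ such that $\|\psi_t(a(t))\|\geq\delta$ for every tame $t$ with $\|a(t)\|\geq\varepsilon$.
\end{lemma}
\begin{proof}
For tame $t$, the formula $r_t(x)=\|\psi_t(x(t))\|$ defines a seminorm on $\A$ whose supremum on the unit ball is one. Suppose that the lemma fails. The uniform boundedness principle gives a $p\in\A$ and distinct tame points $t_n$ such that $\|a(t_n)\|\geq\varepsilon$ and $r_{t_n}(p)/r_{t_n}(a)\to\infty$. In particular, $r_{t_n}(a)\to0$.

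Let $\omega$ be any free ultrafilter containing $\{t_n:n\geq1\}$. We claim that
\begin{equation}\label{onedim}
\A(\omega)=\CC a(\omega),\qquad\dim\B(\omega)=1 .
\end{equation}
Choose $I$ lying over $\omega$ with $a\notin I$. The subspace
\[
W=\{x\in\A:\lim\nolimits_\omega r_t(x)/r_t(a)<\infty\}
\]
contains $a$ but not $p$. Since $\A=I+\CC a$, it does not contain $I$. If $\dim\A(\omega)\geq2$, then $N_\omega$ does not contain $I$ either, so there is an $x\in I\setminus(W\cup N_\omega)$. From $x\notin W$ we obtain $d_{x+a}(\omega)=d_x(\omega)$. This contradicts Lemma~\ref{direction}, because $x\in I$ and $x+a\notin I$. Thus $\dim\A(\omega)=1$. By \eqref{hull}, $L(\omega)$ consists of one point $s$, and $\dim\HH_s=1$. Applying \eqref{hull} to $\B$ completes the proof of \eqref{onedim}.

Next, observe that if two seminorms $q_1,q_2$ on a Hilbert space have supremum one on the unit ball, then both are at least $1/4$ at some unit vector. To see this, take unit vectors $v_k$ with $q_k(v_k)>3/4$. If neither works, the normalization of $v_1+v_2$ does. Using this first for $\xi_n$ and then for $\eta_n$, we find unit vectors in $\HH_{t_n}$ with
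\[
\|S_{t_n}\xi_n\|\geq\tfrac14,\qquad\|R_{t_n}^*\eta_n\|\geq\tfrac14,\qquad|\langle d_a(t_n)\xi_n,\eta_n\rangle|\geq\tfrac1{16}.
\]
Let $\varphi_n$ correspond to $t_n,\xi_n,\eta_n$ as in \eqref{pull}. Then $|\varphi_n(a)|\leq16r_{t_n}(a)\to0$. Since \eqref{onedim} holds for every free ultrafilter on the sequence, $\varphi_n(x)\to0$ for every $x\in\A$. Discarding finitely many terms, we may assume that $\sup_n|\varphi_n(a)|<\varepsilon$.

The operator $x\mapsto(\varphi_n(x))_n$ from $\A$ to $c_0$ has an isometric adjoint by \eqref{ell1}, so it maps the open unit ball onto the open unit ball. Choose $q\in\A$ with $\|q\|<\varepsilon$ and $\varphi_n(q)=\varphi_n(a)$ for all $n$. Then $(a-q)(\omega)\neq0$, and $\langle d_{a-q}(t_n)\xi_n,\eta_n\rangle=0$ for all $n$. Thus the functional
\[
y(\omega)\mapsto\lim\nolimits_\omega\langle y(t_n)\xi_n,\eta_n\rangle
\]
vanishes at $d_{a-q}(\omega)$ but not at $d_a(\omega)$. By Lemma~\ref{direction}, both are nonzero elements of the one-dimensional space $\B(\omega)$. This is a contradiction.
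\end{proof}

Call an ultrafilter $\omega$ \emph{regular} if $L(\omega)\neq\emptyset$ and $\omega$ is not principal at a wild point. Let $\tau$ be the Jordan $*$-automorphism of $\M$ that transposes $x(t)$ at the tame points of type $a\mapsto a^\top$ or $a\mapsto(a^*)^\top$, and leaves the other coordinates unchanged. At a tame point, $j_t(x(t))$ equals $\tau(x)(t)$ if $j_t$ is linear, and $\tau(x^*)(t)$ otherwise. For $s\in L(\omega)$, put
\[
x(\omega,s)=x(\omega)\oplus x(s)\in\M(\omega)\oplus B(\HH_s),
\]
and let $\A_{\omega,s}=\{\tau(a)(\omega,s):a\in\A\}$ and $\B_{\omega,s}=\{b(\omega,s):b\in\B\}$. We can now state the main result of this section.

\begin{theorem}\label{ultra}
Let $\omega$ be regular and $s\in L(\omega)$. Then $s$ is tame, the set of tame points belongs to $\omega$, and $R(\omega)$ and $S(\omega)$ are invertible. The mapping $a\mapsto\tau(a)(\omega,s)$ is a $*$-homomorphism or a $*$-anti-homomorphism, and there is a scalar $\gamma\neq0$ such that
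\[
R(\omega,s)\,\A_{\omega,s}\,(S(\omega)\oplus\gamma S_s)=\B_{\omega,s}.
\]
If $R_t$ and $S_t$ are unitary at all tame points, then $|\gamma|=1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{companion}, there are $a\in\A$ and $b\in\B$ with $a(\omega)\neq0$, $b(\omega)\neq0$ and $b(t)\in\CC\psi_t(a(t))$ for all $t$. By Lemma~\ref{wild} and regularity, for small $\varepsilon>0$ the set $T_0$ of tame points with $\|a(t)\|,\|b(t)\|\geq\varepsilon$ belongs to $\omega$. Lemma~\ref{bounded}, applied to $\Phi$ and $\Phi^{-1}$, gives a $\delta>0$ such that
\[
\delta^2\kappa_t\leq\|\psi_t(a(t))\|\,\|\psi_t^{-1}(b(t))\|=\|a(t)\|\,\|b(t)\|\qquad(t\in T_0).
\]
Hence $\kappa_t$ is bounded on $T_0$, and $R(\omega)$ and $S(\omega)$ are invertible.

Shrinking $T_0$, we may assume that all its points have the same type, which we call the type of $\omega$. The $j_t$ then induce a mapping $j_\omega$ on $\M(\omega)$. Put $\psi_\omega(x)=R(\omega)j_\omega(x)S(\omega)$. For each $a\in\A$ with $a(\omega)\neq0$, the element $\psi_\omega(a(\omega))$ is a positive multiple of $d_a(\omega)$. Lemma~\ref{direction}, applied to $\Phi$ and $\Phi^{-1}$, shows that
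\[
\psi_\omega(\A(\omega))=\B(\omega).
\]
It also shows that $\psi_\omega(a(\omega))=b(\omega)$ implies $\Phi(Z_s(a(s)))=Z'_s(b(s))$, that is, $\CC b(s)=\CC\psi_s(a(s))$. Therefore $\psi_\omega$ induces a bijection $\psi':a(s)\mapsto b(s)$ between the quotients $\A(s)$ and $\B(s)$. It is linear or conjugate-linear according as $j_\omega$ is.

We claim that $s$ is tame and that
\begin{equation}\label{induced}
\psi'(x)=\gamma R_sj(x)S_s\qquad(x\in\A(s))
\end{equation}
for some $\gamma\neq0$, where $j$ has the type of $\omega$. This is clear if $\dim\HH_s=1$. Let $\dim\HH_s\geq2$. Lemma~\ref{prop} gives $\psi'=\gamma\psi_s$. Hence $s$ is tame, and $j_s$ is linear exactly when $j_\omega$ is. It remains to exclude the possibility that one of the two types preserves products and the other reverses them.

Suppose that this occurs. Fix a nonzero $\xi\in\HH_s$, and let $M=\{y\in\B(s):y\xi=0\}$. By transitivity, $M\neq\{0\}$. Let $M_1$ be the inverse image in $\A(\omega)$ of
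\[
\psi_s^{-1}(M)=\{x\in\A(s):j_s(x)S_s\xi=0\}.
\]
Our supposition makes $M_2=j_\omega(M_1)$ a closed right ideal of the $C^*$-algebra $\D=j_\omega(\A(\omega))$. Put $Q=S(\omega)R(\omega)$. Since $R(\omega)\D S(\omega)$ is an algebra, $\D Q\D\subset\D$. Thus $M_2Q\D\subset[M_2\D Q\D]\subset M_2$, which says that $\psi_\omega(M_1)$ is a right ideal of $\B(\omega)$. Its image $M$ is then a right ideal of $\B(s)$. So $M$ annihilates $\B(s)\xi=\HH_s$, a contradiction. This proves \eqref{induced}.

We have shown that either $s$ has the type of $\omega$ or $\dim\HH_s=1$. In the latter case, transposition on $B(\HH_s)$ is trivial. In both cases, $a\mapsto\tau(a)(\omega,s)$ is multiplicative or anti-multiplicative, and its range is $\{j_\omega(a(\omega))\oplus j(a(s)):a\in\A\}$. The required identity follows from \eqref{induced}. Finally, if $R_t$ and $S_t$ are unitary at all tame points, then $\psi_\omega$ is isometric. So is the induced mapping $\psi'$ of quotients, and $|\gamma|=1$.
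\end{proof}

\section{Classification by geometric structure spaces}\label{Sect:Cls}

We keep the above notation for the next two results. The first is a gluing lemma. The use of Stone-Weierstrass theorems to locate a $C^*$-algebra inside its atomic representation is well established; compare Shultz~\cite{Shu82}.

\begin{lemma}\label{glue}
Let $y\in\M$. Suppose that for each ultrafilter $\omega$ on $T$ there is a $b\in\B$ with $y(\omega)=b(\omega)$ and $y(s)=b(s)$ for all $s\in L(\omega)$. Then $y\in\B$. The same holds with $\A$ in place of $\B$.
\end{lemma}
\begin{proof}
Since $*$-homomorphisms have closed range, the elements $y$ with the stated property form a $C^*$-algebra $\D\supset\B$. The evaluations at points of $T$ are a faithful family of irreducible representations of $\D$. Hence every pure state of $\D$ is a weak$^*$ limit of vector states of these representations \cite[Proposition 3.4.2]{Dix77}. If $f$ is the limit of a net of such states, located at points $t_\lambda$, and if $\omega$ contains all tails of $(t_\lambda)$, then $|f(y)|\leq\|y(\omega)\|$ for all $y\in\D$.

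Let each of $f_1,f_2$ be zero or a weak$^*$ limit of pure states of $\D$, and suppose that they agree on $\B$. Choose $\omega_k$ with $|f_k(y)|\leq\|y(\omega_k)\|$ on $\D$, and let $N_k=\{b\in\B:b(\omega_k)=0\}$. Given $y\in\D$, choose $b_k\in\B$ for $\omega_k$ as in the statement. Then $b_1-b_2$ vanishes on $L(\omega_1)\cap L(\omega_2)$. By \eqref{hull}, this set is the hull of the closed ideal $N_1+N_2$. Thus $b_1-b_2=n_1-n_2$ with $n_k\in N_k$. The element $b=b_1-n_1=b_2-n_2$ satisfies $b(\omega_k)=y(\omega_k)$ for both $k$, so
\[
f_1(y)=f_1(b)=f_2(b)=f_2(y).
\]
Glimm's theorem gives $\D=\B$.
\end{proof}

\begin{proposition}\label{criterion}
Let $u\in\M$ be a unitary such that $u(\omega,s)\A_{\omega,s}u(\omega,s)^*=\B_{\omega,s}$ whenever $\omega$ is regular and $s\in L(\omega)$. Then $J(a)=u\tau(a)u^*$ defines a Jordan $*$-isomorphism from $\A$ onto $\B$.
\end{proposition}
\begin{proof}
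The formula defines a Jordan $*$-automorphism $J$ of $\M$ that acts isometrically in each coordinate. We check that Lemma~\ref{glue} applies to $y=J(a)$ for $a\in\A$. If $L(\omega)=\emptyset$, then $a(\omega)=0$ and we take $b=0$. If $\omega$ is principal at a wild point $t$, then $L(\omega)=\{t\}$ and $\B(t)=B(\HH_t)$, so $b$ exists. If $\omega$ is regular, the hypothesis gives, for each $s\in L(\omega)$, a $b\in\B$ with $b(\omega,s)=y(\omega,s)$. Since $b(\omega)$ determines $b$ on $L(\omega)$, the same $b$ works for all $s$. Thus $J(\A)\subset\B$. The same argument gives $J^{-1}(\B)\subset\A$.
\end{proof}

To construct $u$, we start from Gardner's theorem on similarities \cite{Gar65}, whose short proof we recall.

\begin{lemma}[Gardner]\label{Gardner}
Let $\A\subset B(\HH)$ and $\B\subset B(\KK)$ be $C^*$-algebras, and let $G:\HH\to\KK$ be invertible with $G\A G^{-1}=\B$. If $G=u|G|$ is the polar decomposition, then $u\A u^*=\B$. Moreover, if $E\in B(\HH)$ is positive and invertible and $E\A E^{-1}=\A$, then $E^{1/2}\A E^{-1/2}=\A$.
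\end{lemma}
\begin{proof}
The operator $x\mapsto(\log E)x-x\log E$ on $B(\HH)$ has real spectrum. Hence its exponential $\Delta:x\mapsto ExE^{-1}$ has spectrum in $(0,\infty)$, and the principal powers $\Delta^{\pm1/2}$ are the conjugations by $E^{\pm1/2}$. By Runge's theorem, they are norm limits of polynomials in $\Delta$, so they leave $\A$ invariant. This proves the last assertion. For the first, taking adjoints gives $G^*\B(G^*)^{-1}=\A$, and we apply the last assertion to $E=G^*G$.
\end{proof}

The next proposition extends this to two unrelated operators. The idea of taking a polar decomposition after multiplying by a strictly positive element is borrowed from Brown~\cite[Theorem 3.1]{Bro15}, who works with imprimitivity bimodules. Here $R\A$ need not be such a bimodule for the usual inner products, and we have to correct it first.

\begin{proposition}\label{polar}
Let $\A$ and $\B$ be $C^*$-subalgebras of a unital $C^*$-algebra $\mathfrak N$, and let $R,S\in\mathfrak N$ be invertible with $R\A S=\B$. Suppose that $h$ is strictly positive in $\A$, and that $u\in\mathfrak N$ is a unitary with $Rh=u|Rh|$. Then $u\A u^*=\B$.
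\end{proposition}
\begin{proof}
Represent $\mathfrak N$ faithfully and unitally, and let $\HH$ and $\KK$ be the essential subspaces of $\A$ and $\B$. Then $R\HH=S^*\HH=\KK$. The ranges of $|Rh|$ and $Rh$ are dense in $\HH$ and $\KK$, respectively, so $u\HH=\KK$ as well. Restricting $R$, $S^*$ and $u$ to $\HH$, we may regard them as invertible operators from $\HH$ onto $\KK$, and assume that $\A$ and $\B$ act non-degenerately.

Since $\B$ is an algebra, $\A SR\A\subset\A$. Consider the self-adjoint $\A$-bimodules
\[
Y=[\A R^*R\A],\qquad Y'=[\A SS^*\A].
\]
Using $R\A S=\B=S^*\A R^*$, we obtain
\begin{equation}\label{YY}
YY'\subset[\A R^*\B S^*\A]=[\A(SR)^*\A(SR)^*\A]\subset\A,
\end{equation}
and hence also $Y'Y\subset\A$. Choose a locally finite sequence of continuous functions $g_n\geq0$ with compact supports in $(0,\infty)$ and $\sum_ng_n^2=1$ there. Then $\sum_ng_n(h)^2=1$ strongly, so the strong sums
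\[
E=\sum_ng_n(h)R^*Rg_n(h),\qquad F=\sum_ng_n(h)SS^*g_n(h)
\]
are bounded, positive and invertible. If $g$ is continuous and vanishes near $0$, then $Eg(h)$ is a finite sum of elements of $Y$. Such elements $g(h)$ include an approximate identity of $\A$, so $E\A\subset Y$. Similarly, $F\A\subset Y'$. Since $Y=[\A Y]$ and $Y'=[\A Y']$, we get $EY'\subset\A$ and $FY\subset\A$ from \eqref{YY}.

It follows that $EF\A\subset\A$ and $FE\A\subset\A$. Thus $EF$ belongs to the multiplier algebra of $\A$. This is a unital $C^*$-subalgebra of $B(\HH)$, so it also contains $(EF)^{-1}$. Therefore $E^{-1}\A=F(EF)^{-1}\A\subset Y'$. Together with $EY'\subset\A$ and self-adjointness, this gives
\begin{equation}\label{EY}
E^{-1}\A=Y'=\A E^{-1},\qquad E^{-1}Y\subset[Y'Y]\subset\A .
\end{equation}
In particular, $E^{1/2}\A E^{-1/2}=\A$ by Lemma~\ref{Gardner}.

Now put $X=R\A E^{-1/2}$. By \eqref{EY},
\begin{align*}
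X^*X&\subset E^{1/2}(E^{-1}Y)E^{-1/2}\subset\A,\\
[XX^*]&=RY'R^*=[\B\B^*]=\B .
\end{align*}
The element $x=RhE^{-1/2}$ of $X$ is injective and has dense range. Hence $x=vm$ with $v$ unitary and $m=|x|\in\A$. The element $k=E^{1/2}hE^{-1/2}$ of $\A$ satisfies $[\A k]=\A$, and $k=E^{1/2}R^{-1}x$ shows that $k^*k$ is dominated by a multiple of $m^2$. A state vanishing at $m$ would therefore vanish on $\A$. So $m$ is strictly positive, and
\[
v\A=[x\A]=[Rh\A]E^{-1/2}=X,\qquad v\A v^*=[XX^*]=\B .
\]

Finally, let $G=Rh=vmE^{1/2}$ and $G_\varepsilon=v(m+\varepsilon)E^{1/2}$ for $\varepsilon>0$. Then $G_\varepsilon$ is invertible and $G_\varepsilon\A G_\varepsilon^{-1}=\B$. By Lemma~\ref{Gardner}, its unitary part $u_\varepsilon$ satisfies $u_\varepsilon\A u_\varepsilon^*=\B$. As $\varepsilon\to0$, we have $G_\varepsilon\to G$ and $|G_\varepsilon|\to|G|$ in norm, so
\[
\|(u_\varepsilon^*-u^*)G\|=\|(u_\varepsilon-u)|G|\|\to0 .
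\]
Since $|G|=hR^*u$, $R^*u$ is invertible and $[h\A]=\A$, we get $u_\varepsilon a\to ua$ for all $a\in\A$. Since $\B=[G\A S]$, we get $u_\varepsilon^*b\to u^*b$ for all $b\in\B$. Hence $u\A u^*\subset\B$ and $u^*\B u\subset\A$.
\end{proof}

The unitary in this proposition does not depend on $S$, so it is unaffected by the scalar $\gamma$ in Theorem~\ref{ultra}. We are ready to prove our main result.

\begin{theorem}\label{main}
Let $\A$ and $\B$ be $C^*$-algebras, at least one of which is $\sigma$-unital. Then $\s(\A)$ and $\s(\B)$ are homeomorphic if and only if $\A$ and $\B$ are Jordan $*$-isomorphic.
\end{theorem}
\begin{proof}
A Jordan $*$-isomorphism is a surjective linear isometry, and so induces a homeomorphism. Conversely, let $\Phi:\s(\A)\to\s(\B)$ be a homeomorphism, and use the notation of Sections~\ref{Sect:Loc} and \ref{Sect:Ult}. By symmetry, we may assume that $\A$ has a strictly positive element $h$. For each $t$, the operator $R_t\,\tau(h)(t)$ is injective and has dense range, so its polar part $u(t)$ is unitary. This defines a unitary $u\in\M$ with $R\tau(h)=u|R\tau(h)|$.

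Let $\omega$ be regular and $s\in L(\omega)$. The last identity is preserved by the $*$-homomorphism $x\mapsto x(\omega,s)$. By Theorem~\ref{ultra}, $\A_{\omega,s}$ is a $C^*$-algebra with the strictly positive element $\tau(h)(\omega,s)$, and Proposition~\ref{polar} applies to $R(\omega,s)$ and $S(\omega)\oplus\gamma S_s$. It gives $u(\omega,s)\A_{\omega,s}u(\omega,s)^*=\B_{\omega,s}$. Proposition~\ref{criterion} completes the proof.
\end{proof}

The theorem fails at the first uncountable density. We show this by deforming an algebra with a positive invertible quasi-multiplier. This construction is due to Brown~\cite[Section 4 and Example 6.2]{Bro15}. We give the details of one instance, since we have to exclude Jordan $*$-isomorphisms.

\begin{example}\label{example}
There are CCR algebras $\A$ and $\B$ of density $\aleph_1$ that have homeomorphic geometric structure spaces but are not Jordan $*$-isomorphic.

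Let $D$ be a set of cardinality $\aleph_1$, and let $\HH=\ell_2(D)$, with basis $(e_i)$ and matrix units $(e_{ik})$. Let $\Gamma$ be the discrete space of two-element subsets of $D$, and let $\Omega=\Gamma\cup\{\infty\}$ be its one-point compactification. Put
\[
\A=C(\Omega,K(\HH)),\qquad Q(\{i,k\})=1+\tfrac12(e_{ik}+e_{ki}),\qquad Q(\infty)=1 .
\]
Then $\frac12\leq Q\leq\frac32$. The ideal $\mathcal I=c_0(\Gamma,K(\HH))$ and the constant functions $e_{ik}$ span a dense subspace of $\A$. Since $e_{ik}(Q-1)e_{lm}$ is nonzero at no more than one point, $\A Q\A\subset\A$. Hence $\B=Q^{1/2}\A Q^{1/2}$ is a $C^*$-algebra of bounded functions from $\Omega$ to $K(\HH)$.

In both algebras, evaluation at $\infty$ has kernel $\mathcal I$ and range $K(\HH)$. So, up to equivalence, the irreducible representations of both are the evaluations at points of $\Omega$. The bijection $a\mapsto Q^{1/2}aQ^{1/2}$ carries $I_t(Q(t)^{1/2}x,Q(t)^{1/2}y)$ onto $I'_t(x,y)$. It therefore induces a homeomorphism from $\s(\A)$ onto $\s(\B)$.

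Suppose that $J:\A\to\B$ is a Jordan $*$-isomorphism. In either algebra, a nonzero projection $p$ satisfies $p\mathcal Ip\neq\{0\}$. It follows that $\mathcal I$ is the closed span of the projections whose corners are one-dimensional. Thus $J(\mathcal I)=\mathcal I$, and $J$ induces a Jordan $*$-automorphism $J_\infty$ of $K(\HH)$. Applying $J$ to the constant functions $J_\infty^{-1}(e_{ii})$, we obtain mutually orthogonal projections $q_i\in\B$ with $q_i(\infty)=e_{ii}$.

Let $p_i=Q^{1/2}e_{ii}Q^{1/2}\in\B$. Then $p_i(t)$ is the projection onto the span of the unit vector $Q(t)^{1/2}e_i$, so $\|(p_ip_k)(\{i,k\})\|=\frac12$ for $i\neq k$. Since $p_i-q_i\in\mathcal I$, the set
\[
D_i=\{k\neq i:\|(p_i-q_i)(\{i,k\})\|\geq\tfrac14\}
\]
is finite. Since $q_iq_k=0$, we have $k\in D_i$ or $i\in D_k$ whenever $i\neq k$. Take a countably infinite $D'\subset D$ and a point $k$ outside $D'\cup\bigcup_{i\in D'}D_i$. Then $D'\subset D_k$, a contradiction.
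\end{example}

\section{Classification by Birkhoff-James orthogonality}\label{Sect:BJ}

Recall that $a\perp_{BJ}b$ means $\|a+\lambda b\|\geq\|a\|$ for all $\lambda\in\CC$. A \emph{Birkhoff-James orthogonality preserver} is a bijection that preserves $\perp_{BJ}$ in both directions. Neither additivity nor continuity is assumed. The \emph{di-orthograph} \cite{AGKRZ23} has the one-dimensional subspaces as vertices, with an arrow from $\CC a$ to $\CC b$ when $a\perp_{BJ}b$.

We use two facts. First, a preserver $\Theta:\A\to\B$ induces the homeomorphism $I\mapsto\Theta(I)$ from $\s(\A)$ onto $\s(\B)$; see \cite[Theorem 3.10]{Tan22}. Second, a norm-one functional $\varphi$ satisfies $|\varphi(a)|=\dist(a,\ker\varphi)$. Hence $a$ is orthogonal to every element of $\ker\varphi$ exactly when $|\varphi(a)|=\|a\|$. This extra information removes the need for $\sigma$-unitality.

\begin{theorem}\label{BJ}
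For arbitrary $C^*$-algebras $\A$ and $\B$, the following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\A$ and $\B$ are Jordan $*$-isomorphic.
\item[{\rm(ii)}] The di-orthographs of $\A$ and $\B$ are isomorphic.
\item[{\rm(iii)}] There is a Birkhoff-James orthogonality preserver from $\A$ onto $\B$.
\end{itemize}
\end{theorem}
\begin{proof}
Since Jordan $*$-isomorphisms are isometric, (i) implies (ii). Given an isomorphism $f$ of di-orthographs, send $0$ to $0$, and map $\ell\setminus\{0\}$ bijectively onto $f(\ell)\setminus\{0\}$ for each vertex $\ell$. As $\perp_{BJ}$ is homogeneous, this is a preserver. So (ii) implies (iii).

Let $\Theta:\A\to\B$ be a preserver, and apply Sections~\ref{Sect:Loc} and \ref{Sect:Ult} to $\Phi(I)=\Theta(I)$. We claim that $R_t$ and $S_t$ are unitary at each tame point $t$. Let $\xi,\eta\in\HH_t$ be unit vectors, and let $\varphi$ be as in \eqref{pull}. Choose $a\in\A$ with $\|a\|=|\varphi(a)|=1$. Then the contraction $z=j_t(a(t))$ satisfies
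\[
|\langle zS_t\xi,R_t^*\eta\rangle|=\|S_t\xi\|\,\|R_t^*\eta\| .
\]
By the equality case of the Cauchy-Schwarz inequality, $\CC zS_t\xi=\CC R_t^*\eta$ and $\CC z^*R_t^*\eta=\CC S_t\xi$.

Put $b=\Theta(a)$. Since $a\in I$ is equivalent to $b\in\Phi(I)$, \eqref{zero} shows that $b(t)$ is a nonzero multiple of $R_tzS_t$. Moreover, $a$ is orthogonal to $\ker\varphi$, so $b$ is orthogonal to $\Theta(\ker\varphi)=I'_t(\xi,\eta)$. Thus $|\langle b(t)\xi,\eta\rangle|=\|b\|$, which gives $b(t)\xi\in\CC\eta$ and $b(t)^*\eta\in\CC\xi$. Combining these relations, we obtain
\[
R_tR_t^*\eta\in\CC\eta,\qquad S_t^*S_t\xi\in\CC\xi .
\]
As $\xi$ and $\eta$ are arbitrary, $R_tR_t^*$ and $S_t^*S_t$ are scalars. Since $R_t$ and $S_t$ are invertible and have norm one, the claim follows.

Now let $\omega$ be regular and $s\in L(\omega)$. By Theorem~\ref{ultra}, $\B_{\omega,s}=R(\omega,s)\A_{\omega,s}w$ for a unitary $w$. Hence
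\[
\B_{\omega,s}=[\B_{\omega,s}\B_{\omega,s}^*]=R(\omega,s)\A_{\omega,s}R(\omega,s)^* .
\]
Put $u(t)=R_t$ at tame points and $u(t)=1$ at wild points. Then $u(\omega,s)=R(\omega,s)$ for all such pairs $(\omega,s)$, and Proposition~\ref{criterion} yields (i).
\end{proof}

\begin{remark}
By Theorem~\ref{BJ}, there is no Birkhoff-James orthogonality preserver between the algebras of Example~\ref{example}. Thus the geometric structure space is a strictly weaker invariant of $C^*$-algebras than Birkhoff-James orthogonality, although the two are equivalent for $\sigma$-unital algebras by Theorem~\ref{main}.
\end{remark}

\end{document}
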